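\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\hW}{\mathbf{hW}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Int}{Int}
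\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator*{\colim}{colim}

\title{Cobordism Categories with Prescribed Morse Indices and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta: B \to BO(d+1)$ be a tangential structure and let $-1\le k<d/2$. We study the category whose objects are closed $\theta$-manifolds mapping $k$-connectedly to $B$, and whose morphisms are $\theta$-cobordisms carrying a function with jets in a prescribed open invariant set $R$. The Morse indices allowed by $R$ may form any subset of $\{k+1,\dots,d-k\}$. We prove that the Pontryagin--Thom map from the classifying space to $\Omega^{\infty-1}\hW^R_\theta$ is a weak equivalence if and only if $B$ is of type $F_k$ and, for each $i$ in this range, $R$ allows the index $i$ or the index $d+1-i$.

Theorems of Madsen--Weiss and of Perlmutter cover the case where $R$ allows exactly the Morse singularities of all indices in the range. Under our condition on the indices we also determine the classifying space with no hypothesis on $B$ or on the objects.
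\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The categories in this paper have as morphisms the cobordisms whose height function has singularities from a prescribed list. Fix integers $d\ge 0$ and $r\ge 2$, and a tangential structure $\theta: B\to BO(d+1)$ with $B\neq\emptyset$. A $\theta$-structure on an $m$-manifold $M$ is a bundle map $TM\oplus\epsilon^{d+1-m}\to\theta^*\gamma^{d+1}$. We write $\ell_M: M\to B$ for its underlying map.

\begin{defn}
A \emph{jet condition} is a non-empty open set $R$ of $r$-jets of germs $(\R^{d+1},0)\to(\R,0)$, invariant under diffeomorphisms of the source and increasing diffeomorphisms of the target. It necessarily contains all regular jets. A function $h$ on a $(d+1)$-manifold is an \emph{$R$-function} if the jet of $h-h(w)$ at every point $w$ lies in $R$. We let $S(R)\subset\{0,\dots,d+1\}$ be the set of indices of the Morse singularities in $R$, and we put
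$$i^*=d+1-i,\qquad S^*=\{i^*\mid i\in S\},\qquad I_k=\{k+1,\dots,d-k\}.$$
\end{defn}

The basic example is the condition $R_S$ attached to a set $S$ of indices. The $R_S$-functions are the Morse functions with all indices in $S$.

\begin{defn}
The non-unital topological category $\Cob^R_\theta$ has as objects the closed $d$-dimensional $\theta$-manifolds $M\subset\R^\infty$. Its morphisms are the $\theta$-cobordisms $W\subset[0,t]\times\R^\infty$, cylindrical near both ends, whose height function $W\to[0,t]$ is an $R$-function. It is topologized as in \cite{GRW10, P17}. If $S(R)\subset I_k$, then $\Cob^{R,k}_\theta$ is the full subcategory on those $M$ for which $\ell_M$ is $k$-connected.
\end{defn}

The space $B\Cob^{R,k}_\theta$ is a union of path components of $B\Cob^R_\theta$, and is all of it when $k=-1$. Let $B_R\to B$ be the bundle with fibre $R$ associated to $\theta^*\gamma^{d+1}$, and let $\hW^R_\theta$ be the Thom spectrum of $-\theta^*\gamma^{d+1}$ over $B_R$. The jets of the height function give a Pontryagin--Thom map
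$$\mc P: B\Cob^{R,k}_\theta\longrightarrow\Omega^{\infty-1}\hW^R_\theta .$$
A space is \emph{of type $F_k$} if it receives a $k$-connected map from a finite complex. This is Wall's finiteness condition \cite{W65}, and it is vacuous for $k=-1$. The next theorem is due to Madsen and Weiss \cite[Theorem 1.2]{MW07} for $k=-1$, and to Perlmutter \cite[Theorem B]{P17} in general.

\begin{thmA}[Madsen--Weiss, Perlmutter]
Let $-1\le k<d/2$, let $B$ be of type $F_k$, and let $R=R_{I_k}$. Then $\mc P$ is a weak homotopy equivalence.
\end{thmA}

For each $k$ this concerns a single jet condition. Our main theorem decides the question for all jet conditions and all tangential structures. The bound on $k$ only says that $I_k$ is non-empty.

\begin{thmB}
Let $-1\le k<d/2$ and let $R$ be a jet condition with $S=S(R)\subset I_k$. Then
$$\mc P: B\Cob^{R,k}_\theta\longrightarrow\Omega^{\infty-1}\hW^R_\theta$$
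is a weak homotopy equivalence if and only if $B$ is of type $F_k$ and $S\cup S^*=I_k$.
\end{thmB}

We call $R$ \emph{$k$-complete} if $-1\le k<d/2$ and $S(R)\cup S(R)^*=I_k$. So only one index from each dual pair is needed, and the degenerate singularities in $R$ play no part in the criterion. Here are three special cases.
\begin{itemize}\itemsep.1cm
\item For Morse functions with indices in $\{a,\dots,b\}$, take $k=\min(a-1,d-b)$ and $B$ of type $F_k$. Then $\mc P$ is an equivalence exactly when $a\le\lfloor d/2\rfloor+1$ and $b\ge\lceil d/2\rceil$. Theorem A is the case $a+b=d+1$.
\item With no assumption on $\theta$, the Madsen--Weiss equivalence holds for Morse functions with all indices at most $b$ if and only if $b\ge\lceil d/2\rceil$. For $d\ge4$ this includes $b=d-2$, the range of the Gromov--Lawson construction.
\item The same criteria hold for generalized Morse functions with these indices.
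\end{itemize}

\begin{remark}
The closest earlier results on degenerate singularities assume that every Morse index is allowed. Botvinnik and Madsen \cite{BM10} treat generalized Morse functions. Sadykov \cite{S10} proves a group completion theorem, his b-principle, for open stable classes of singularities containing all the Morse singularities. His setting includes singularities of maps that we do not consider. He remarks that for Morse functions with prescribed indices even the monoid of path components was not known.
\end{remark}

\subsection{Outline of the proof of Theorem B}
Let $R$ be $k$-complete. For a closed $(d-1)$-manifold $P$ we consider a moduli space $\mc D(P)$ of singular $d$-manifolds with boundary $P$, with $\mc D(\emptyset)\simeq B\Cob^{R,k}_\theta$. The central step is that attaching a handle of index at least $k$ to $P$ induces an equivalence of these spaces.

Its starting point is the following observation. If $W$ consists of one $j$-handle, then $W\times[0,1]$ is a single surgery between a cylinder and the double of $W$. Read in one direction this surgery has index $j$, and read in the other it has index $j^*$. Either reading gives $W$ a left inverse. In the same way, either of $j+1$ and $(j+1)^*$ gives a right inverse. This is why only $S\cup S^*$ matters. These surgeries are the units and counits of adjunctions in the bordism $2$-category; compare \cite[Section 3.4]{L09}.

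For $k=-1$ it follows that $\mc D(\emptyset)$ is the loop space of a space of non-compact manifolds, to which Gromov's $h$-principle applies. That delooped statement is a version of results in \cite{GMTW09, S08}, and the general strategy is related to \cite{K19}. For $k\ge0$ we follow Perlmutter's plan of induction on $k$ through a localization sequence, but we adjoin only the index $k$. The saddles and the parametrized surgery that we use originate in \cite[Sections 5 and 6]{MW07}. The resolution by embedded discs is adapted from \cite{GRW17, P17}. We do not use Theorem A or Vassiliev's $h$-principle.

For the converse, suppose that $j$ and $j^*$ are both missing from $S$. Then a truncated Euler characteristic is controlled by the critical points in a way that the Thom spectrum does not reflect.

\subsection{Removing the finiteness and connectivity hypotheses}
Call a map \emph{$(k-1)$-truncated} if its homotopy fibres are $(k-1)$-types. For $k=0$ this means that they are empty or contractible, and for $k=-1$ that they are contractible.

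\begin{thmC}
Let $R$ be $k$-complete and let $\theta$ be arbitrary. There is a weak homotopy equivalence
$$B\Cob^R_\theta\;\simeq\;\coprod_{[u]}\big(\Omega^{\infty-1}\hW^R_{\theta\circ u}\big)/\!\!/\hAut(u).$$
Here $u: B'\to B$ ranges over the equivalence classes of $(k-1)$-truncated maps with $B'$ of type $F_k$, and $\hAut(u)$ is the monoid of self-equivalences of $B'$ over $B$.
\end{thmC}

Disjoint union makes $B\Cob^R_\theta$ a homotopy commutative $H$-space. We say that $\mc P$ is a \emph{group completion} if it identifies $H_*(B\Cob^R_\theta)[\pi_0^{-1}]$ with the homology of the target. For singularities of functions we obtain the exact range of the b-principle.

\begin{corD}
Let $d\ge1$, let $B$ be connected, and let $R$ be any jet condition. Then $\mc P: B\Cob^R_\theta\to\Omega^{\infty-1}\hW^R_\theta$ is a group completion if and only if $S(R)\cup S(R)^*\supset\{1,\dots,d\}$.
\end{corD}

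When $R$ is not $k$-complete for any $k$, we do not determine the homotopy type of $B\Cob^R_\theta$. In the extreme case $S(R)=\emptyset$ it is the moduli space of all closed $\theta$-manifolds.

\subsection{Organization}
Section \ref{sec:setup} introduces the moduli spaces and reduces the ``if'' part of Theorem B to three statements. The localization sequence is established in Sections \ref{sec:surgery} and \ref{sec:loc}, the stability theorem in Section \ref{sec:stab}, and the case $k=-1$ in Section \ref{sec:base}. Section \ref{sec:sharp} proves the ``only if'' part, Theorem C and Corollary D.

\section{Singular Manifolds and the Pontryagin--Thom Map}\label{sec:setup}

\subsection{Presheaves}
We use presheaves of spaces on the category of smooth manifolds. Colimits, pullbacks and fibres are meant in the homotopical sense. The \emph{shape} of $\mc F$ is $|\mc F|=\colim_{[n]}\mc F(\Delta^n_e)$, where $\Delta^n_e\cong\R^n$ is the extended simplex. A map of presheaves is an \emph{equivalence} if it induces a weak equivalence of shapes. The following facts are standard. See \cite[Section 2.4]{MW07} and \cite{BBP, Bu, Cl} for the first three, and \cite{Pu74} for the last.
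\begin{enumerate}\itemsep.1cm
\item[(S1)] Shape preserves colimits and finite products, and $|\R^n|\simeq *$. In particular a smooth deformation $\R\times\mc E\to\mc F$ induces a homotopy.
\item[(S2)] A map that is a weak equivalence on all stalks $\colim_{U\ni x}\mc F(U)$ is an equivalence.
\item[(S3)] For a sheaf $\mc F$, homotopy classes of maps $X\to|\mc F|$ are concordance classes of sections over $X$. This also holds relative to a germ along a closed subset.
\item[(S4)] Given a map between two diagrams of spaces, suppose that every arrow of the diagram induces equivalences on all fibres. Then the map of colimits has the same fibres.
\end{enumerate}

\begin{lemma}\label{lem:tools}
Let $p:\mc E\to\mc F$ be a map of presheaves.
\begin{enumerate}\itemsep.1cm
\item[(a)] Suppose that sections of $\mc F$ lift locally, and that any two lifts are joined by a smooth path of lifts depending naturally on them. Then $p$ is an equivalence. We call this a \emph{convex choice}.
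\item[(b)] Suppose that the pullback of $p$ along each $f:\R^n\to\mc F$ is a product $\R^n\times\mc E_{f(0)}$. Then the fibres of $|p|$ are the shapes $|\mc E_{f(0)}|$.
\item[(c)] Let $\mc Y_\bullet\to\mc F$ be an augmented semi-simplicial presheaf. Suppose that in each fibre $K_\bullet$ of each stalk, every semi-simplicial subspace consisting of finitely many path components can be coned off by a further vertex. Then $\colim_p|\mc Y_p|\simeq|\mc F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the \v Cech nerve $\mc E\times_{\mc F}\dots\times_{\mc F}\mc E$ has colimit $\mc F$ on stalks. Deforming all lifts to the first shows that the diagonal from $\mc E$ to each term is an equivalence. Now apply (S1) and (S2). In (b), write $\mc F$ as the colimit of the Cartesian spaces mapping to it, and $\mc E$ as the colimit of the pullbacks, and apply (S4). In (c), each map from a sphere to the realization of $K_\bullet$ factors through a subspace of the given kind. So the realization is contractible and (S2) applies.
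\end{proof}

\subsection{Families of singular manifolds}

\begin{defn}\label{def:G}
Let $P$ be a closed $(d-1)$-dimensional $\theta$-manifold. A section of $\G^R(P)$ over $X$ consists of:
\begin{enumerate}\itemsep.1cm
\item[(i)] a submersion $\pi: E\to X$ with $(d+1)$-dimensional fibres and a fibrewise $\theta$-structure;
\item[(ii)] a fibrewise $R$-function $h: E\to\R$ such that $h^{-1}(0)\to X$ is proper;
\item[(iii)] a germ of a collar $X\times P\times(-1,0]\times\R$ of $\partial E$, on which $h$ is the last coordinate and the $\theta$-structure is identified with that of $P$.
\end{enumerate}
All data are germs along $h^{-1}(0)$. Germs of diffeomorphisms are isomorphisms, and $\theta$-structures are taken to form a space. We write $M=M_x$ for the zero level of $h$ in the fibre over $x$, and $M^{\reg}$ for the complement in $M$ of the critical points. The subpresheaf $\G^{R,m}(P)$ is defined by requiring every $M_x^{\reg}\to B$ to be $m$-connected. We omit $P$ when it is empty.
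\end{defn}

Two modifications do not change the shape. First, we may add an embedding of $E$ in $X\times\R\times\R^\infty$, which is a contractible choice, and treat $\theta$-structures as a set. This gives a sheaf of sets, to which (S3) applies. Second, we may replace germs by long families, for which $(\pi,h): E\to X\times\R$ is proper. Indeed, a germ has a representative that is proper over a region $\{|t|<\varepsilon(x)\}$. This region can be stretched to $X\times\R$, relative to a closed set where a long representative is already given; compare \cite[Section 2.5]{MW07}. We refer to this as \emph{stretching}.

Cutting long families at regular values gives
$$B\Cob^R_\theta\simeq|\G^R|,$$
by the argument of \cite[Section 4]{GMTW09} and \cite[Theorems 3.9 and 3.10]{GRW10}. That argument respects $R$, since it only reparametrizes heights, and does so by diffeomorphisms near the critical values.

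Suppose that a family carries a map $f: E\to\R^p$ with $f^{-1}(0)$ proper over $X$. Embed $E$ in $X\times\R^p\times\R^n$ over $(\pi,f)$, collapse onto a fibrewise tubular neighbourhood, and restrict to $X\times\{0\}\times\R^n$. The jets of $h$ lift the Gauss map to $B_R$, so we obtain a map $X\to\Omega^{\infty-p}\hW^R_\theta$. The choices involved are contractible. Taking $f=h$ defines $\mc P$.

\subsection{Connectivity of level sets}
We use the following fact constantly. If $A\to A'$ is a $(k-1)$-connected map over $B$ and $A$ is $k$-connected over $B$, then so is $A'$. If $A\to A'$ is $k$-connected, the converse also holds. Thus attaching cells of dimension at least $k$ preserves $k$-connectivity over $B$, and attaching cells of dimension greater than $k$ does not affect it.

Suppose that the Hessian of a singular jet in $R$ has $n_-$ negative and $n_0$ zero eigenvalues. Perturbing its quadratic part shows that
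\begin{equation}\label{eq:hessian}
\{n_-,\dots,n_-+n_0\}\subset S(R).
\end{equation}

\begin{lemma}\label{lem:conn}
Let $k\ge0$ and $S(R)\subset I_k$. Let $N$ be a compact cobordism, a product along its sides, with an $R$-function $h: N\to[-\delta,\delta]$ having its two ends as regular level sets over $\pm\delta$. Then the regular part $M^{\reg}$ of $h^{-1}(0)$ includes $k$-connectedly into $N$.
\end{lemma}

\begin{proof}
Let $f:(D^i,S^{i-1})\to(N,M^{\reg})$ with $i\le k$. Approximating $h$ by Morse functions in $R$ shows that $N$ is obtained from $h^{-1}[c,c']$ by attaching cells of dimension greater than $k$, for any regular values $c<c'$. So we may assume $|h\circ f|<\varepsilon$, with $\varepsilon$ as small as we like.

By \eqref{eq:hessian} every Hessian has at least $k+1$ eigenvalues of each sign. By the Morse lemma with parameters, each critical point has a chart in which
$$h=-|v|^2+|w|^2+g(y),\qquad v,w\in\R^{k+1}.$$
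The critical set lies in $\{v=w=0\}$, so we may assume that $f$ misses it. Cover $h^{-1}(0)$ by finitely many such charts and charts in which $h$ is a coordinate. Choose functions $\lambda_\alpha: N\to[0,1]$ supported in these charts, such that the interiors of the sets $\lambda_\alpha^{-1}(1)$ cover $h^{-1}(0)$. These choices do not depend on $\varepsilon$.

For each $\alpha$ in turn, we deform $f$ through maps missing the critical set so that $h\circ f$ is multiplied by $1-\lambda_\alpha\circ f$. This is immediate if $h$ is a coordinate. In a chart of the other kind, $\{v=0\}$ and $\{w=0\}$ have codimension $k+1$ and are transverse to the level sets at all regular points. So a small perturbation, not changing $h\circ f$, makes $f$ miss them on the support of $\lambda_\alpha$. The flow $(v,w)\mapsto(e^{-t}v,e^tw)$ then attains the required value of $h$ at a unique time, which depends continuously on the point.

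Each step moves points by $O(\sqrt\varepsilon)$ and keeps points of $M^{\reg}$ in $M^{\reg}$. If $\varepsilon$ is small, then every point lies in some $\lambda_\alpha^{-1}(1)$ when step $\alpha$ begins. So in the end $f$ maps into $M^{\reg}$.
\end{proof}

For $k\ge0$ and $S(R)\subset I_k$, let $Z$ be the set of Morse singularities of index $k$ and put
$$R'=R\cup Z.$$
This is a jet condition, and $Z$ is closed in it. If $R$ is $k$-complete, then $R'$ is $(k-1)$-complete.

For a Euclidean space $V=V^-\oplus V^+$ with $\dim V^-=k$ and $\dim V=d+1$, and for $a\in\R$ and $\rho>0$, define
$$q_a(v)=a+|v_+|^2-|v_-|^2,\qquad \Sd(V,a,\rho)=\{v\in V\mid q_a(v)=0,\ |v_-||v_+|\le\rho\}.$$
The \emph{saddle} of radius $\rho$ is the germ of $(V,q_a)$ along $\Sd(V,a,\rho)$. The boundary of $\Sd(V,a,\rho)$ is $S^{k-1}\times S^{d-k}$, and it is collared by the functions $|v_-||v_+|$ and $q_a$. The set itself is $S^{k-1}\times D^{d+1-k}$ for $a>0$, a cone for $a=0$, and $D^k\times S^{d-k}$ for $a<0$. In each case its regular part is built from its boundary with cells of dimension at least $k$. Throughout, $S^{-1}=\emptyset$.

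\begin{corollary}\label{cor:open}
Let $k\ge0$ and $S(R)\subset I_k$.
\begin{enumerate}\itemsep.1cm
\item[(i)] For a family in $\G^R(P)$, the set of $x$ for which $M_x^{\reg}$ is $k$-connected over $B$ is open and closed.
\item[(ii)] For a family in $\G^{R'}(P)$ this set is open, also after a family of $k$-cells over $B$ has been attached to $M^{\reg}$. Moreover each $M_x^{\reg}$ receives a $(k-1)$-connected map from a finite complex.
\end{enumerate}
\end{corollary}

\begin{proof}
Near $x$, the slabs $N=h^{-1}[-\delta,\delta]$ form a bundle for suitable $\delta$. By Lemma \ref{lem:conn} we may test connectivity on $N$, which gives (i).

For (ii), remove small saddles around the finitely many critical points of index $k$ on $M_x$. This does not change the homotopy type of $M_x^{\reg}$, and it leaves a family of $R$-functions near $x$. The argument for (i) applies to this family, with or without extra cells. Putting the saddles back attaches cells of dimension at least $k$. Finally, the $(k-1)$-skeleton of the slab of the remaining family lifts to the regular part, and the lift is $(k-1)$-connected.
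\end{proof}

In particular $B\Cob^{R,k}_\theta\simeq|\G^{R,k}|$. We need one more fact, about $\theta$-structures.

\begin{lemma}\label{lem:handle}
Let $Y$ be a $\theta$-manifold of dimension $m\le d$. Let $\Sigma\subset Y$ be an embedded $l$-sphere with $2l<m$, and let a null-homotopy of $\Sigma\to B$ be given. Then $\Sigma$ has a framing for which the $\theta$-structure extends over the trace of the surgery, realizing the null-homotopy on the core. We may require $Y$ to be either the incoming or the outgoing end of the trace.
\end{lemma}

\begin{proof}
Identify the radial direction of $D^{l+1}$ with the direction of the cobordism, using the appropriate sign. The $\theta$-structure then gives a monomorphism $TD^{l+1}\oplus\epsilon^{d-m}\to\theta^*\gamma^{d+1}$ over $\Sigma$. It extends over the null-homotopy, since the Stiefel manifold of $(l+1+d-m)$-frames in $\R^{d+1}$ is $(m-l-1)$-connected. A trivialization of the complement of the extension gives the framing and the $\theta$-structure on the handle.
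\end{proof}

\subsection{Stability and the localization sequence}
Let $R$ be $k$-complete and put $\mc D(P)=|\G^{R,k}(P)|$. Let $W: P\rightsquigarrow Q$ be a $d$-dimensional $\theta$-cobordism built from $P$ with handles of index at least $k$. Gluing on $W\times\R$ defines a map $\mb S_W:\mc D(P)\to\mc D(Q)$.

\begin{theorem}\label{thm:stab}
For every such $W$, the map $\mb S_W$ is a weak equivalence.
\end{theorem}

\begin{theorem}\label{thm:base}
If $R$ is $(-1)$-complete, then $\mc P:|\G^R|\to\Omega^{\infty-1}\hW^R_\theta$ is a weak equivalence.
\end{theorem}

Now let $k\ge0$. A section of $\G_{\loc}$ over $X$ consists of a local diffeomorphism $C\to X$, a function $a: C\to\R$ with $a^{-1}(0)$ proper over $X$, and a $(d+1)$-dimensional vector bundle over $C$ with a $\theta$-structure and a non-degenerate form of index $k$. These data are taken as germs along $a^{-1}(0)$. The critical points of index $k$, with their values and Hessians, define a map $\mb L:\G^{R'}\to\G_{\loc}$, which is constant on $\G^R$.

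\begin{theorem}\label{thm:loc}
Let $k\ge0$, let $R$ be $k$-complete and let $B$ be of type $F_k$. Then
$$|\G^{R,k}|\longrightarrow|\G^{R',k-1}|\stackrel{\mb L}{\longrightarrow}|\G_{\loc}|$$
is a homotopy fibre sequence.
\end{theorem}

\begin{proof}[Proof of the ``if'' part of Theorem B, assuming Theorems \ref{thm:base} and \ref{thm:loc}]
We use induction on $k$, starting from Theorem \ref{thm:base}. Let $B_Z\subset B_{R'}$ be the subbundle with fibre $Z$. It is closed, its complement is $B_R$, and its normal bundle is the dual of $\theta^*\gamma^{d+1}$. Hence there is a cofibre sequence $\hW^R_\theta\to\hW^{R'}_\theta\to\Sigma^\infty (B_Z)_+$.

The jet of an $R'$-function is transverse to $B_Z$, and the preimage of $B_Z$ is the critical locus of index $k$. Composing collapse maps therefore gives a map of fibre sequences
$$\xymatrix{
|\G^{R,k}|\ar[r]\ar[d]^{\mc P}&|\G^{R',k-1}|\ar[r]^{\mb L}\ar[d]^{\mc P}&|\G_{\loc}|\ar[d]\\
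\Omega^{\infty-1}\hW^R_\theta\ar[r]&\Omega^{\infty-1}\hW^{R'}_\theta\ar[r]&\Omega^{\infty-1}\Sigma^\infty(B_Z)_+.
}$$
The right-hand map is the scanning map for configurations in $\R\times\R^\infty$ with labels in $B_Z$. It is an equivalence by the Barratt--Priddy--Quillen--Segal theorem \cite{Se74}, which is also the zero-dimensional case of \cite[Theorem 3.12]{GRW10}. The middle map is an equivalence by induction. Hence so is the left-hand map.
\end{proof}

\section{Surgery in Families}\label{sec:surgery}

In this section and the next we assume the hypotheses of Theorem \ref{thm:loc}.

\begin{proposition}\label{prop:surgery}
The inclusion $\G^{R',k}\to\G^{R',k-1}$ is an equivalence.
\end{proposition}

\begin{proof}
A \emph{surgery system} for a family in $\G^{R',k-1}(X)$ consists of the following data:
\begin{itemize}
\item a radius $\rho: X\to(0,\infty)$;
\item a fibrewise embedding of finitely many numbered, disjoint tubes $S^{k-1}\times D^{d+1-k}_\rho\times\R$, as a germ at height $0$, under which $h$ is the last coordinate;
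\item an extension of the $\theta$-structure over $k$-handles attached to these tubes from above.
\end{itemize}
We require that attaching the cores of the handles makes each $M^{\reg}$ $k$-connected over $B$. Let $\mc Y_p$ be the presheaf of families with $p+1$ surgery systems whose core spheres are pairwise disjoint. Let $\mc Y^c_p\subset\mc Y_p$ be the part lying over $\G^{R',k}$.

\emph{Step 1: these are resolutions.} Suppose that finitely many systems are given near $x$. By Corollary \ref{cor:open} there is a $(k-1)$-connected map $K\to M_x^{\reg}$ from a finite complex of dimension at most $k-1$. Since $B$ is of type $F_k$, the map $K\to B$ becomes $k$-connected after attaching finitely many $k$-cells \cite[Theorem A]{W65}. The same cells make $M_x^{\reg}\to B$ $k$-connected.

As $2(k-1)<d$, we can embed their attaching spheres disjointly from each other and from the given cores. Lemma \ref{lem:handle} provides framings and $\theta$-structures. The tubes extend to nearby heights and fibres, because $(\pi,h)$ is a submersion along them. They form a surgery system near $x$ by Corollary \ref{cor:open}. By Lemma \ref{lem:tools}(c), $\mc Y_\bullet$ and $\mc Y^c_\bullet$ resolve $\G^{R',k-1}$ and $\G^{R',k}$. It remains to show that each inclusion $\mc Y_p^c\to\mc Y_p$ is an equivalence.

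\emph{Step 2: thinning.} A positive function, at most all the radii and so small that the tubes of that radius are disjoint, is a convex choice. After making it, we can decrease all radii to this function. So we may replace $\mc Y_p$ and $\mc Y_p^c$ by the subpresheaves on which all tubes are disjoint and have a common radius $\rho$.

\emph{Step 3: surgery.} We define a deformation of $\mc Y_p$. First decrease the radius to $\rho/3$. Fix a ball $D'$ in the interior of $D_1\setminus D_{1/3}$, and consider the parallel copies $S^{k-1}\times\rho D'$ of the original tubes of the $0$th system. Identify each with the saddle $\Sd(\R^{d+1},1,1)$, and replace it by $\Sd(\R^{d+1},a,1)$ as $a$ runs from $1$ to $-1$. The $\theta$-structure on the saddle is supplied by the corresponding handle. The only new singularities have index $k$.

Let $M^\circ$ be the complement of the parallel tubes in $M^{\reg}$. The inclusion $M^\circ\to M^{\reg}$ is $k$-connected. At each time, the new regular part is obtained from $M^\circ$ by attaching cells of dimension at least $k$. So the family stays in $\G^{R',k-1}$, all $p+1$ systems remain surgery systems, and $\mc Y^c_p$ is preserved. At the final time, cells parallel to those of the $0$th system have been attached, so the deformation ends in $\mc Y_p^c$. It therefore provides a homotopy inverse to the inclusion.
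\end{proof}

\section{Resolving the Localization Map}\label{sec:loc}

We now prove Theorem \ref{thm:loc}, assuming Theorem \ref{thm:stab}. By Proposition \ref{prop:surgery} it suffices to identify the fibre of $\mb L:|\G^{R',k}|\to|\G_{\loc}|$ over the empty configuration.

\subsection{Morse charts}
Define $\widetilde\G_{\loc}$ by adding to $\G_{\loc}$ an orthogonal splitting $V=V^-\oplus V^+$ of the form into definite parts. Define $\widetilde\G$ by adding to $\G^{R',k}$ such a splitting along the critical locus of index $k$, together with a germ of a fibrewise chart $e: V\to E$ with $de_0=\mathrm{id}$ and $h\circ e=q_a$.

Both are convex choices. Splittings are joined by geodesics in the symmetric space of negative definite $k$-planes. Given two charts $e_0$ and $e_1$, interpolate linearly in the coordinates $e_0$ to get germs $e_s$. Taylor's formula gives $h(e_s(v))=a+\langle A_s(v)v,v\rangle$, with $A_s(v)$ symmetric and $A=A_s(0)$ independent of $s$. Put $\psi_s(v)=(A^{-1}A_s(v))^{1/2}v$. Then $e_s\circ\psi_s^{-1}$ is a path of charts of the required kind from $e_0$ to $e_1$. So we may work with $\mb L:\widetilde\G\to\widetilde\G_{\loc}$.

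\subsection{Systems of saddles}
\begin{defn}
A section of $\mc X^{\loc}_p$ over $X$ consists of:
\begin{itemize}\itemsep.1cm
\item finite covering spaces $T_0\subset\dots\subset T_p$ of $X$;
\item a Euclidean bundle $V=V^-\oplus V^+$ over $T_p$ as above, with a $\theta$-structure;
\item a function $a: T_p\to\R$ that has no zeros outside $T_0$;
\item radii $\rho_i: T_i\to(0,\infty)$ with $\rho_i<\rho_{i+1}$ on $T_i$.
\end{itemize}
Write $\Sd_i$ for the disjoint union over $T_i$ of the saddles of radius $\rho_i$. A section of $\mc X_p$ consists of these data together with a family $E^\circ$ in $\G^{R,k}$ with boundary $\partial\Sd_p$. The $i$th face map forgets $(T_i,\rho_i)$. When $i=p$, it also glues the closure of $\Sd_p\setminus\Sd_{p-1}$ to $E^\circ$.
\end{defn}

There is an augmentation $\mc X^{\loc}_\bullet\to\widetilde\G_{\loc}$ given by $C=T_p$. There is an augmentation $\mc X_\bullet\to\widetilde\G$ given by $E=E^\circ\cup\Sd_p$. They are compatible with $\mb L$.

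\begin{lemma}\label{lem:saddles}
Both augmentations induce equivalences on colimits.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:tools}(c) at the germ at $x$ of a family $E$ in $\widetilde\G$. A point of the fibre of $\mc X_p$ is a system of disjoint saddles embedded in $E$. Those with $a(x)=0$ correspond bijectively to the critical points of index $k$ on $M_x$, and their embeddings extend the given germs of charts. The identifications of $\theta$-structures on these saddles are contractible choices, since $\Sd(V,0,\rho)$ is a cone.

Fix representatives of the charts. Given finitely many path components, choose $\rho_{-1}$ smaller than all the radii that occur, and so small that all the embeddings agree with these representatives on the saddles of radius $\rho_{-1}$. At $x$, the complement of these small saddles in $M^{\reg}$ is homotopy equivalent to $M^{\reg}$. It is therefore $k$-connected over $B$, at $x$ and hence nearby. So the small saddles form a vertex $(T_{-1},\rho_{-1})$, where $T_{-1}$ consists of the sheets with $a(x)=0$. Placing this vertex first cones off the given components.

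The proof for $\mc X^{\loc}_\bullet$ is the same, with the embeddings omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Over $\R^n$ the coverings and the bundle $V$ with its $\theta$-structure are trivial. Hence so is the family of collared boundaries $\partial\Sd_p$. By Lemma \ref{lem:tools}(b), the fibres of $|\mc X_p|\to|\mc X_p^{\loc}|$ are the spaces $\mc D(\partial\Sd_p)$.

The face maps $d_i$ with $i<p$ induce the identity on these fibres. The last face map induces $\mb S_W$, where $W$ is a disjoint union of cylinders and saddles with $a\neq0$. Such a saddle is $S^{k-1}\times D^{d+1-k}$ or $D^k\times S^{d-k}$, so $W$ is built with handles of index at least $k$. By Theorem \ref{thm:stab}, $\mb S_W$ is an equivalence. Now (S4) and Lemma \ref{lem:saddles} identify the fibre of $\mb L$ over the empty configuration with $\mc D(\emptyset)=|\G^{R,k}|$.
\end{proof}

\section{Stability under Handle Attachment}\label{sec:stab}

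In this section $R$ is $k$-complete, $S=S(R)$, and we prove Theorem \ref{thm:stab}. Call $W$ \emph{invertible} if $\mb S_W$ is a weak equivalence. A cylinder with any $\theta$-structure is invertible, since it can be shrunk into the collar. It suffices to treat \emph{elementary} cobordisms, that is, those with a single handle.

\subsection{Folding a handle}
\begin{lemma}\label{lem:trace}
Suppose that $W_0$ and $W_1$ are the two ends of the $\theta$-trace of a surgery in their interior, and that the critical point of the trace has index in $S$. Then $\mb S_{W_0}\simeq\mb S_{W_1}$.
\end{lemma}

\begin{proof}
Let $f$ be the Morse function on the trace. Gluing on the germs of $f-s$ at height zero, for $s\in[0,1]$, deforms one map to the other. The connectivity condition persists by Corollary \ref{cor:open}(i).
\end{proof}

\begin{lemma}\label{lem:fold}
Let $W: P\rightsquigarrow Q$ be elementary of index $j$, with $k\le j\le d-k$. Let $\overline W$ be the reversed cobordism, which has index $d-j\ge k$. The $\theta$-structure of $W$ extends to each of $\overline W\circ W$ and $W\circ\overline W$ in such a way that:
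\begin{enumerate}
\item[(i)] if $j\in S\cup S^*$, then $\overline W\circ W$ is invertible;
\item[(ii)] if $j+1\in S\cup S^*$, then $W\circ\overline W$ is invertible.
\end{enumerate}
The structure on the free end of $\overline W$ is not prescribed, and the two structures on $\overline W$ may differ.
\end{lemma}

\begin{proof}
After adjusting corners, $Y=W\times[0,1]$ is a cobordism relative to the boundary from $P\times[0,1]$ to the double $\overline W\circ W$. It has one handle, of index $j$, whose belt sphere is the double of the cocore of $W$. Read backwards, it has one handle of index $j^*$. Choose a direction, and if possible choose it so that the index lies in $S$.

Identify $\epsilon^1$ with this direction. The $\theta$-structure of $W$ is then a structure on $TY$ along the first half of the double. The inclusion of that half into $Y$ is a homotopy equivalence. So the structure extends over $Y$, and we can make it a product along the sides. Lemma \ref{lem:trace} gives (i).

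For (ii), use $\overline W\times[0,1]$, whose handle has index $d-j=(j+1)^*$, and extend the structure from the second half of the double.
\end{proof}

\subsection{Cutting out discs}
Let $W: P\rightsquigarrow Q$ be elementary of index at least $k$, and let $0\le l\le k$. Suppose given a non-empty open set $U\subset\R^{d-l}$ and an embedding $\chi: S^{l-1}\times U\to P$ over which $W$ is a product. Regard $D^l\times U$ as a handle attached to $P$ along $\chi$ from the inside, and suppose given a $\theta$-structure on it extending that of $P$. For a non-empty finite collection $\mb u$ of disjoint closed balls $U_i\subset U$, put
$$P^{\mb u}=\Big(P\setminus\bigcup_i\chi(S^{l-1}\times\Int U_i)\Big)\cup\bigcup_i D^l\times\partial U_i .$$
Attaching the handle of $W$ to $P^{\mb u}$ gives a $\theta$-cobordism $W^{\mb u}: P^{\mb u}\rightsquigarrow Q^{\mb u}$.

\begin{lemma}\label{lem:cut}
If every $W^{\mb u}$ is invertible, then so is $W$.
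\end{lemma}

\begin{proof}
For a family in $\G^{R,k}(P)$, define a vertex to consist of:
\begin{itemize}
\item a smooth family of closed balls $U_0\subset U$;
\item a fibrewise embedding of $D^l\times U_0\times\R$, as a germ at height $0$, which carries the last coordinate to $h$ and is given by $\chi$ in the collar;
\item a homotopy, relative to $S^{l-1}\times U_0$, from the induced $\theta$-structure to the given one.
\end{itemize}
Let $\mc Y_p(P)$ consist of the families with $p+1$ vertices whose balls have distinct centres and whose core discs are disjoint.

Suppose that finitely many vertices are given near $x$, and pick a new centre $u\in U$. Since $M_x^{\reg}\to B$ is $k$-connected, the map $D^l\times\{u\}\to B$ lifts to $M_x^{\reg}$ up to homotopy relative to the boundary. As $2l<d$, the lift can be taken to be an embedding disjoint from the given cores. The homotopy provides a bundle map $TD^l\oplus\epsilon^{d-l}\oplus\epsilon^1\to TM\oplus\epsilon^1$ covering the lift, standard on the boundary. The Stiefel manifold of $(l+1)$-frames in $\R^{d+1}$ is $l$-connected. So we can deform this bundle map, relative to the boundary, until it is the derivative on $TD^l$ and the identity on $\epsilon^1$. It then frames the normal bundle. Thickening, and extending to nearby heights and fibres, gives a new vertex. By Lemma \ref{lem:tools}(c), $\mc Y_\bullet(P)$ resolves $\G^{R,k}(P)$.

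Extending the discs along the product part of $W$ gives a map $\mc Y_\bullet(P)\to\mc Y_\bullet(Q)$ covering $\mb S_W$, where the handle for $Q$ is lengthened accordingly. We show that it is an equivalence in each degree. By thinning, as in the proof of Proposition \ref{prop:surgery}, we may assume that the balls and the embedded handles are disjoint.

Both sides then map to the space of collections $\mb u$ of $p+1$ balls. Delete the handles and round the corners. This does not affect the connectivity condition, since putting a handle back attaches a cell of dimension $d-l>k$. By Lemma \ref{lem:tools}(b), the fibres over $\mb u$ are $\mc D(P^{\mb u})$ and $\mc D(Q^{\mb u})$. The map between them is $\mb S_{W^{\mb u}}$, which is an equivalence by hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Let $W$ be elementary of index $j\ge k$. We use the cancellation theorem \cite[Theorem 5.4]{M65}: two consecutive handles form a cylinder if the attaching sphere of the second meets the belt sphere of the first transversely in one point.

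\emph{Case $k<j<d-k$.} Both $j$ and $j+1$ lie in $I_k=S\cup S^*$. By Lemma \ref{lem:fold}, $\mb S_W$ has a left inverse and a right inverse. This finishes the proof when $k=-1$, so from now on let $k\ge0$.

\emph{Case $j=k$.} Let the handle be attached along the unit tube of an embedding $\phi: S^{k-1}\times\R^{d-k}\to P$. Write $S^k=D_+\cup D_-$. The handle of $W$ extends the $\theta$-structure from the image of $\phi$ over $D_+\times\R^{d-k}$. This space is contractible and $S^k\times\R^{d-k}$ is stably parallelizable. So the structure extends further to $S^k\times\R^{d-k}$, with null-homotopic underlying map. We apply Lemma \ref{lem:cut} with $l=k$ and with the inside handle $D_-\times U$, where $U$ is an open ball outside the unit disc.

Given $\mb u$, let $v$ be a point of $\bigcup_iU_i$ closest to the origin. The sphere
$$\Sigma=(D_+\times\{0\})\cup(S^{k-1}\times[0,v])\cup(D_-\times\{v\})\subset W^{\mb u}$$
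is null-homotopic in $B$, and it meets the cocore of the handle transversely in one point. Push it into the interior. It then meets the doubled cocore in $\overline{W^{\mb u}}\circ W^{\mb u}$ once. This doubled cocore is the belt sphere of the cobordism $Y$ in the proof of Lemma \ref{lem:fold}. By cancellation, surgery on $\Sigma$ with any framing turns the double into a cylinder.

By Lemma \ref{lem:handle} there is such a $\theta$-surgery whose trace starts at the double, and one whose trace ends there. Their critical points have indices $k+1$ and $(k+1)^*$, and one of these lies in $S$. By Lemma \ref{lem:trace} the double is invertible, so $\mb S_{W^{\mb u}}$ has a left inverse. It has a right inverse by Lemma \ref{lem:fold}(ii). Thus every $W^{\mb u}$ is invertible, and so is $W$.

\emph{Case $j=d-k$.} The composite $\overline W\circ W$ is invertible by Lemma \ref{lem:fold}(i). The cobordism $\overline W$ has index $k$, so it is invertible. Hence $W$ is invertible.

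\emph{Case $j>d-k$.} We use induction on $j$. Put $l=d-j<k$, and let the handle be attached along the unit tube of $\phi: S^{j-1}\times\R^l\to P$. Choose a chart $\R^{j-1}\subset S^{j-1}$. Put $U=\R^{j-1}\times(2,3)$ and $\chi(\omega,y,t)=\phi(y,t\omega)$. For the inside handle take the half-shell
$$\{(y,w,s)\in\R^{j-1}\times\R^l\times(-\infty,0]\ \mid\ 2<|(w,s)|<3\}\cong D^l\times U,$$
with the $\theta$-structure induced from $P\times(-\infty,0]$.

Given $\mb u$, choose $(y,t)\in\bigcup_iU_i$ with $t$ minimal. The sphere
$$\Sigma=\phi(\{y\}\times tD^l)\cup(D^l\times\{(y,t)\})\subset P^{\mb u}$$
meets the attaching sphere of $W^{\mb u}$ transversely in one point. Its map to $B$ factors through the contractible space $\R^{j-1}\times\R^l\times(-\infty,0]$. Since $2l<d-1$, Lemma \ref{lem:handle} gives an elementary $\theta$-cobordism $W'$ ending at $P^{\mb u}$ with belt sphere $\Sigma$. It has index $j-1\ge d-k$, so it is invertible by induction. By cancellation $W^{\mb u}\circ W'$ is a cylinder. So $W^{\mb u}$ is invertible, and Lemma \ref{lem:cut} completes the proof. \qed

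\section{The Case $k=-1$}\label{sec:base}

Define a presheaf $\mc H$ as in Definition \ref{def:G} with $P=\emptyset$, but with an additional function $g: E\to\R$. In place of the properness condition there, we require $(\pi,g): h^{-1}(0)\to X\times\R$ to be proper. The construction of Section \ref{sec:setup} with $f=(h,g)$ gives a map $\mc P_2:|\mc H|\to\Omega^{\infty-2}\hW^R_\theta$.

Equip a family in $\G^R$ with the constant function $g=t$, and let $t$ run from $-\infty$ to $+\infty$. This defines a map $\sigma:|\G^R|\to\Omega|\mc H|$, and by construction $\Omega\mc P_2\circ\sigma\simeq\mc P$. So Theorem \ref{thm:base} follows from the two propositions below.

\subsection{The $h$-principle}
We use Gromov's local $h$-principle in the following form \cite[Theorem 7.2.1]{EM02}. Consider an open condition on jets of maps from a manifold $E'$, invariant under diffeomorphisms of $E'$. Let $K\subset E'$ be a polyhedron of positive codimension, and let a formal solution be given that is holonomic near a subpolyhedron $K_0$. Then, on a neighbourhood of $K$ and relative to a neighbourhood of $K_0$, it is homotopic to a holonomic solution. The underlying maps can be kept arbitrarily $C^0$-close to the original one.

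\begin{proposition}\label{prop:gromov}
For every jet condition $R$, the map $\mc P_2$ is a weak equivalence.
\end{proposition}

\begin{proof}
By stretching we may replace $\mc H$ by germs along $\{h=g=0\}$. Suppose given a family $E$ near $\partial D^n$, together with an extension of its Pontryagin--Thom map over $D^n$. By (S3) it suffices to realize this extension, up to relative homotopy, by a family. After a small translation we may assume that $0$ is a regular value of $(h,g): E\to\R^2$.

By transversality, the extension is represented by a proper map $q: L\to\R^n$ with $\dim L=n+d-1$, a map $L\to B_R$, and a stable isomorphism
$$TL\oplus\epsilon^2\cong q^*T\R^n\oplus V,$$
where $V$ is the pullback of $\theta^*\gamma^{d+1}$. Near $\partial D^n$, the manifold $L$ is the zero set of $(h,g)$ and the isomorphism is the unstable one given by $E$. The bundles have rank $\dim L+2$. So the isomorphism can be destabilized relative to this region.

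Put $E'=L\times\R^2$, and call the last two coordinates $h$ and $g$. Near $\partial D^n$, identify a neighbourhood of $L\times\{0\}$ in $E'$ with a tubular neighbourhood in $E$, compatibly with $h$ and $g$. Consider the following condition on a map $(\pi,h'): E'\to\R^n\times\R$: the map $\pi$ is a submersion, and $h'$ is an $R$-function on its fibres. This condition is open and invariant. Our data give a formal solution near $L\times\{0\}$, holonomic near $\partial D^n$. Its underlying map is $(\pi,h)$ for some extension $\pi$ of $q$.

Apply the local $h$-principle to $K=L\times[-\eta,\eta]\times\{0\}$ for small $\eta$. We obtain a solution $(\pi',h')$ near $K$, through a homotopy of formal solutions whose second components stay within $\eta/2$ of $h$. Throughout the homotopy, the common zero set of that component and $g$ stays away from $h=\pm\eta$, so it is proper over $D^n$. Hence the germ of $(\pi',h',g)$ along $\{h'=g=0\}$ is a family extending $E$. The homotopy of formal solutions gives its $\theta$-structure, and shows that it realizes the prescribed extension.
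\end{proof}

\subsection{Walls}
\begin{proposition}
If $R$ is $(-1)$-complete, then $\sigma$ is a weak equivalence.
\end{proposition}

\begin{proof}
A \emph{wall} for a family in $\mc H$ is a function $c: X\to\R$ such that $(h,g)$ is a fibrewise submersion along $\{h=0,\ g=c\}$, together with a germ of a trivialization of $(h,g)$ there. Let $\mc H^w\subset\mc H$ consist of the families in which every fibre admits a wall. This is an open condition.

We claim that $\mc H^w\to\mc H$ is an equivalence. The $m$-tuples of distinct points in a common fibre form a manifold of dimension $\dim X+m(d+1)$. The vanishing of $h$ and its fibrewise derivative at all $m$ points has codimension $m(d+2)$. So by multijet transversality, after a small perturbation of $h$, each $M_x$ contains at most $\dim X$ critical points. By Sard's theorem every fibre then admits a wall. The perturbation can be taken to vanish near a closed set over which walls already exist. The claim follows from (S3).

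Let $\mc E\subset\mc H^w$ consist of the families in which $g$ is bounded below on $h^{-1}(0)$, locally in $X$. Replacing $g$ by $g+t$ and letting $t\to\infty$ deforms $\mc E$ to the empty family. So $|\mc E|$ is contractible.

Let $\mc C_p$ and $\mc E_p$ consist of the families in $\mc H^w$ and $\mc E$ with walls $c_0<\dots<c_p$. In each fibre the possible values of a wall form a non-empty open set. So beyond any finite set of walls there is another one. By Lemma \ref{lem:tools}(c), $\mc C_\bullet$ resolves $\mc H^w$ and $\mc E_\bullet$ resolves $\mc E$.

By stretching, we may replace $\mc C_p$ by germs along $\{c_0\le g\le c_p\}$, and $\mc E_p$ by germs along $\{g\le c_p\}$. A lift from $\mc C_p$ to $\mc E_p$ is then a family whose boundary is the wall $P_0$ at $c_0$, together with a convex choice of the function $g$ on it. By Lemma \ref{lem:tools}(b), the fibres of $|\mc E_p|\to|\mc C_p|$ are the spaces $\mc D(P_0)$.

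The face maps other than $d_0$ induce the identity on fibres. The map $d_0$ glues on the singular cobordism between the first two walls. Moving to a nearby regular level of $h$ deforms it to a non-singular cobordism. So $d_0$ induces an equivalence, by Theorem \ref{thm:stab}. By (S4) there is a fibre sequence $\mc D(\emptyset)\to|\mc E|\to|\mc H^w|$, and hence $\mc D(\emptyset)\simeq\Omega|\mc H|$.

A point of this fibre is a closed family lying to the left of an empty wall. It is joined to the base point of $|\mc H^w|$ by sliding it to $-\infty$, and it is contracted in $\mc E$ by sliding it to $+\infty$. So the equivalence is $\sigma$.
\end{proof}

\section{Sharpness and Arbitrary Objects}\label{sec:sharp}

\subsection{The ``only if'' part of Theorem B}\label{subsec:onlyif}
If $B$ is not of type $F_k$, then $\Cob^{R,k}_\theta$ has no objects and $\mc P$ is not an equivalence. So suppose that there is $j\in I_k$ with $j,j^*\notin S$, and choose it with $j\le j^*$. We may assume that the category has a non-empty object $M$. For $k\ge0$ every object is non-empty, and for $k=-1$ we can take the boundary of a disc.

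Suppose first that $j=0$. Then $k=-1$ and $S\subset I_0$. By Lemma \ref{lem:conn}, emptiness of the zero level is a locally constant condition. So $M$ has no inverse in the monoid $\pi_0|\G^R|$. Since $\mc P$ is additive and $\pi_0$ of its target is a group, $\mc P$ is not an equivalence.

Now let $j\ge1$. For a closed $d$-manifold $M$, define a truncated Euler characteristic
$$\beta(M)=\sum_{i<j}(-1)^i\dim H_i(M;\mathbb Q).$$
Attaching an $i$-cell to a finite complex changes $\beta$ by $(-1)^i$ if $i<j$, and leaves it unchanged if $i>j$. The trace of a surgery of index $i\in S$ from $M$ to $M'$ is obtained from $M$ by attaching an $i$-cell, and from $M'$ by attaching an $i^*$-cell. Therefore
\begin{equation}\label{eq:beta}
\beta(M')-\beta(M)=\begin{cases}(-1)^i& i<j,\\ 0& j<i<j^*,\\ (-1)^{d+i}& i>j^*.\end{cases}
\end{equation}

The right-hand side is visible in the Thom spectrum. Inside the manifold of singular jets in $R$, consider the subsets $Z_-=\{n_-+n_0<j\}$ and $Z_+=\{n_->j^*\}$. By \eqref{eq:hessian} they are open and closed. Collapsing onto their normal bundles gives maps $\hW^R_\theta\to\Sigma^\infty(B_{Z_\pm})_+\to H\Z$, and so infinite loop maps $\nu_\pm:\Omega^{\infty-1}\hW^R_\theta\to K(\Z,1)$. They are canonically trivial on the \emph{regular part} $\Omega^{\infty-1}\hW^{R_\emptyset}_\theta$.

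Hence $\nu=\nu_-+(-1)^d\nu_+$ assigns an integer to each path with endpoints in the regular part. This integer is additive, depends only on the homotopy class relative to the endpoints, and vanishes on paths in the regular part. On the path defined by a Morse cobordism, $\nu_\pm$ counts the zeros of $dh$ that lie in $Z_\pm$, and a zero of index $i$ has sign $(-1)^i$.

By jet transversality, every path $\gamma$ in $|\G^{R,k}|$ between non-singular manifolds $M$ and $M'$ is homotopic to a zig-zag of traces of surgeries with indices in $S$. So \eqref{eq:beta} gives
\begin{equation}\label{eq:nu}
\nu(\mc P\gamma)=\beta(M')-\beta(M).
\end{equation}

We now construct a codimension zero submanifold $Y\subset M\times[0,2]$, which is a $\theta$-cobordism from $M$ to some $M'$. If $j\ge2$, attach unknotted handles of indices $j-1$ and $j$ to one component of $M\times[0,1]$. If $j=1$, add a disjoint copy of $S^1\times D^d$ to $M\times[0,1]$. In the two cases,
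$$M'=M\,\#\,(S^{j-1}\times S^{j^*})\,\#\,(S^j\times S^{j^*-1})\qquad\text{and}\qquad M'=M\sqcup(S^1\times S^{d-1}).$$
In both, $\beta(M')\neq\beta(M)$. The cobordism $Y$ is built from $M$ with cells of dimension at least $j-1\ge k$, and from $M'$ with cells of dimension at least $j^*>k$. So $M'$ is an object of $\Cob^{R,k}_\theta$.

Each component of $Y$ has Euler characteristic zero relative to $M$. So $Y$ has a nowhere zero vector field pointing inwards along $M$ and outwards along $M'$. This gives a path from $\mc P(M)$ to $\mc P(M')$ in the regular part, on which $\nu$ vanishes. If $\mc P$ were an equivalence, this path would be homotopic to $\mc P\gamma$ for some $\gamma$ from $M$ to $M'$. That contradicts \eqref{eq:nu}, and completes the proof of Theorem B. \qed

\subsection{Proof of Theorem C}
We sort families by their Moore--Postnikov factorization, in the spirit of \cite{GRW17}. Let $\mc T$ be the $\infty$-groupoid of $(k-1)$-truncated maps $u: B'\to B$. Indicating the tangential structure by a subscript, we have a map
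$$\colim_{u\in\mc T}\G^{R,k}_{\theta\circ u}\longrightarrow\G^R_\theta .$$
Consider the germ of a family at $x$, and the slabs $N_\delta=h^{-1}[-\delta,\delta]$ in the fibre over $x$, for small regular values $\pm\delta$. By Lemma \ref{lem:conn}, the fibre of this map of stalks is the colimit, as $\delta\to0$, of the spaces of factorizations $N_\delta\to B'\to B$ into a $k$-connected map followed by a $(k-1)$-truncated one. Each of these spaces is contractible, by the existence and uniqueness of Moore--Postnikov factorizations. By (S2) the map is an equivalence.

The term indexed by $u$ is empty unless $B'$ is of type $F_k$. In that case Theorem B identifies its shape with $\Omega^{\infty-1}\hW^R_{\theta\circ u}$, naturally in $u$. (If $B'$ is empty, both are a point.) Since $\mc T\simeq\coprod_{[u]}B\hAut(u)$, the theorem follows. \qed

\subsection{Proof of Corollary D}
If $S\cup S^*=I_{-1}$, then $\mc P$ is an equivalence. If $S\cup S^*=I_0$, then $B\Cob^R_\theta$ is the disjoint union of a point, the empty manifold, and $B\Cob^{R,0}_\theta$. The second summand is an ideal for disjoint union, and $\mc P$ restricts to an equivalence on it by Theorem B. So $\mc P$ is a group completion.

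Otherwise there is $j$ with $1\le j\le j^*$ and $j,j^*\notin S$. We use the notation of Section \ref{subsec:onlyif} with $k=-1$. Suppose that $\mc P$ is a group completion. By \eqref{eq:nu}, $\nu$ vanishes on the image of every loop in $|\G^R|$. Translates of these loops generate the first homology of the target, so $\nu$ vanishes on all loops there.

Since $\mc P(M)$ and $\mc P(M')$ lie in the same component, there are a closed $\theta$-manifold $M''$ and a path $\gamma$ from $M\sqcup M''$ to $M'\sqcup M''$. Closing up $\mc P\gamma$ by a path in the regular part shows that $\nu(\mc P\gamma)=0$. As $\beta$ is additive, \eqref{eq:nu} gives $\beta(M)=\beta(M')$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BBP} D. Berwick-Evans, P. Boavida de Brito and D. Pavlov, \emph{Classifying spaces of infinity-sheaves}, arXiv:1912.10544.

\bibitem{BM10} B. Botvinnik and I. Madsen, \emph{The moduli space of generalized Morse functions}, arXiv:1004.2895.

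\bibitem{Bu} S. Bunk, \emph{The $\R$-local homotopy theory of smooth spaces}, arXiv:2007.06039.

\bibitem{Cl} A. Clough, \emph{The homotopy theory of differentiable sheaves}, arXiv:2309.01757.

\bibitem{EM02} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{GMTW09} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

\bibitem{GRW10} S. Galatius and O. Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. 14 (2010), 1243--1302.

\bibitem{GRW17} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017), 127--204.

\bibitem{K19} A. Kupers, \emph{Three applications of delooping to $h$-principles}, arXiv:1701.06788.

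\bibitem{L09} J. Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.

\bibitem{MW07} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem{M65} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{P17} N. Perlmutter, \emph{Cobordism categories and parametrized Morse theory}, arXiv:1703.01047.

\bibitem{Pu74} V. Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. 12 (1974), 113--120.

\bibitem{S08} R. Sadykov, \emph{Singular cobordism categories}, arXiv:0804.1267.

\bibitem{S10} R. Sadykov, \emph{The bordism version of the $h$-principle}, arXiv:1002.1650.

\bibitem{Se74} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{W65} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

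\end{thebibliography}

\end{document}
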